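\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremi}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathbf E}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sd}{\mathsf s}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title[Brownian holonomy in all regimes]{Brownian holonomy in a Poisson punctured plane:\\ general charges and all scaling regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the holonomy along a planar Brownian path of a flat $G$-connection with Poisson distributed punctures of intensity $K$ and charges of size $\epsilon$. For every integrable invariant law of the charges, we find its finite-dimensional distributions as $\epsilon\to0$, almost surely in the path and uniformly in $K$. They are those of a Cauchy process on $G$ run at speed $K\epsilon$, shifted by the L\'evy area. For non-degenerate charges, the limit in the Yang--Mills regime is therefore the Haar measure. In the regime $\epsilon=1/K$ studied by Sauzedde, we obtain the rate $K^{-1+o(1)}$, and this exponent is optimal.
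\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cauchy laws have been associated with Brownian windings since Spitzer's theorem \cite{Spitzer}. For a path of fixed duration, they arise because the set of points with winding at least $n$ has an area of order $1/n$, as shown by Werner \cite{Werner}. Sauzedde \cite{LAWA} refined this estimate and deduced that, for almost every path, the mean winding around a dense Poisson cloud is asymptotically a Cauchy variable centred at the L\'evy area. This is the abelian model of magnetic impurities of Desbois, Furtlehner and Ouvry \cite{DFO}. Inhomogeneous abelian clouds are treated in \cite{Green}.

The non-abelian model was introduced by Sauzedde in \cite{S}. The punctures have intensity $K$, and each carries a charge $\exp(Z/K)$ in a compact connected Lie group $G$, with $Z$ uniform on the unit sphere of the Lie algebra. The main theorem of \cite{S} is that the holonomy at time $1$ converges in distribution to a $1$-stable law on $G$, for almost every path. To our knowledge, this is the best result available for non-abelian groups. It concerns one law for the charges, one time and one scaling, and it gives no rate. In particular it leaves out charges of size $K^{-1/2}$, for which the model approximates the Yang--Mills field.

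We remove these restrictions here. The charges may have any conjugation-invariant law, and their size need not be related to the intensity. Everything follows from two estimates, which hold for almost every path and for all intensities and charge laws simultaneously. The first is a bound of Berry--Esseen type. Its error is of order $K\epsilon^p$ for every $p<2$, up to a logarithm of $K\epsilon$; even for abelian groups, the expansion of \cite{LAWA} corresponds to $p<3/2$. The second says that the holonomy equidistributes as soon as the mean absolute charge per unit area tends to infinity.

\section{The model and the main results}

Let $G$ be a compact Lie group with Lie algebra $\mathfrak g$. Throughout, $\Lambda$ is a finite conjugation-invariant measure on $G$. The \emph{cloud} is a Poisson process $\{(x,g_x):x\in\mathcal P\}$ on $\R^2\times G$ with intensity $\mathrm dx\otimes\Lambda$. As in \cite{S}, a \emph{proper basis} of $\pi_1(\R^2\setminus\mathcal P,0)$ is a basis of positively oriented lassos, one around each puncture, whose stems are simple and meet only at the base point. We choose one as a function of $\mathcal P$, and let $\omega$ be the morphism to $G$ which sends the lasso around $x$ to $g_x$. Its law does not depend on this choice (Lemma \ref{le:inv}).

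Let $X$ be an independent planar Brownian motion started from $0$. We write $\PP,\EE$ for its law and expectation, and $\E$ for the expectation \emph{with $X$ fixed}. The holonomy and the L\'evy area are
\[
H_t=\omega\big(X_{[0,t]}\cdot[X_t,0]\big),\qquad \A_t=\frac12\int_0^t(X^1\dd X^2-X^2\dd X^1).
\]
We fix times $0=t_0<t_1<\dots<t_k$.

Let $\mu$ be an $\mathrm{Ad}$-invariant probability measure on $\mathfrak g$ with a finite first moment. Its mean $\bar Z$ is central. Let $Y$ be the symmetric pure-jump L\'evy process on $G$ whose L\'evy measure is the image of $\mu(\mathrm dZ)\dd u/(2\pi u^2)$ by $(Z,u)\in\mathfrak g\times\R\mapsto\exp(uZ)$. If $\rho$ is an irreducible unitary representation of dimension $d$ and $\ii\lambda_j(Z)$ are the eigenvalues of $\mathrm d\rho(Z)$, then
\begin{equation}\label{eq:Y}
\E\rho(Y_t)=\exp\Big(-\frac t{2d}\sum_{j}\int|\lambda_j|\dd\mu\Big)I.
\end{equation}

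\begin{theoremi}\label{th:main}
Assume that $G$ is connected, that the punctures have intensity $K$, and that the charges are distributed as $\exp(\epsilon Z)$ with $Z\sim\mu$. Then, $\PP$-almost surely, for every continuous function $F$ on $G^k$,
\[
\sup_{K>0}\Big|\E F\big((H_{t_i})_{1\le i\le k}\big)-\E F\big((\exp(K\epsilon\A_{t_i}\bar Z)\,Y_{K\epsilon t_i})_{1\le i\le k}\big)\Big|\underset{\epsilon\to0}\longrightarrow0.
\]
If $\mu$ has a finite moment of order $p\in(1,2)$ and $F$ is a matrix coefficient of $G^k$, the difference is $O(\epsilon^{p-1})$ as long as $K\epsilon$ stays bounded.
\end{theoremi}

The theorem of \cite{S} is the case where $k=1$, $K\epsilon=1$ and $\mu$ is uniform on the sphere. When $K\epsilon\to0$, the holonomy tends to $1$. When $K\epsilon\to\infty$ and the support of $\mu$ spans $\mathfrak g$, the $H_{t_i}$ become independent and Haar distributed. This includes the Yang--Mills scaling $K\epsilon^2=1$.

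We now state the general result. Let $\rho_1,\dots,\rho_k$ be irreducible unitary representations of dimensions $d_1,\dots,d_k$. Write the eigenvalues of $\rho_i(g)$ as $e^{\ii\alpha_{ij}(g)}$ with $\alpha_{ij}(g)\in(-\pi,\pi]$, and set
\[
\delta(g)=\max_{i,j}|\alpha_{ij}(g)|,\qquad M_p=\int_G\delta^p\dd\Lambda,\qquad M=M_1 .
\]
We compare, in the operator norm $\|\cdot\|$, the Fourier coefficient
\[
\Phi=\E\Big[\bigotimes_{i=1}^k\rho_i(H_{t_{i-1}}^{-1}H_{t_i})\Big]
\]
with the scalar
\[
\Phi^*=\exp\Big(-\sum_{i=1}^k\frac1{d_i}\sum_{j=1}^{d_i}\int_G\Big(\frac{t_i-t_{i-1}}2|\alpha_{ij}|-\ii(\A_{t_i}-\A_{t_{i-1}})\alpha_{ij}\Big)\dd\Lambda\Big).
\]

\begin{theoremi}\label{th:gen}
The following holds $\PP$-almost surely.
\begin{enumerate}[(i)]
\item For each $p\in(1,2)$, there is a finite $C$ such that, for all $\Lambda$,
\[
\|\Phi-\Phi^*I\|\le C\log^{13}(2+M)\,M_p .
\]
\item The supremum of $\|\Phi\|$ over all $\Lambda$ with $M\ge m$ tends to $0$ as $m\to\infty$.
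\end{enumerate}
Consequently, $\Phi-\Phi^*I\to0$ along every sequence $(\Lambda_n)$ such that $\Lambda_n(G\setminus U)\to0$ for all neighbourhoods $U$ of $1$.
\end{theoremi}

The constant depends on the path, the times and the representations. Neither it nor the null set depends on $\Lambda$. In Section \ref{sec:end} we show that the moment assumption in Theorem \ref{th:main} cannot be removed, and that (i) fails for every $p>2$. We do not settle the case $p=2$, and we give no rate in (ii).

\subsection{Strategy of the proof}
Two ideas are taken from \cite{S}. If the punctures are added in a suitable geometric order, each one multiplies the holonomy by conjugates of its charge, whose number is bounded by a count of partial turns. Moreover, a large winding is normally produced by a single close approach.

We use these ideas in a differential equation. A vertical line sweeps the plane, and we follow the Fourier coefficients of the holonomy created by the punctures on its left. They solve the same linear equation as in the commutative case, up to a source term which requires \emph{two} separate passages around the new puncture. Inside one passage, the conjugators differ by holonomies of small loops. These are controlled by the very estimate being proved, and the resulting bootstrap removes all dependence on the number of punctures. This is done in Section \ref{sec:sweep}, after the preparations of Sections \ref{sec:inv} to \ref{sec:steps}.

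When $M$ is large, the source term need not be small, and Section \ref{sec:dense} uses another argument. We find many rectangles of size $M^{-1/2}$ which the path essentially crosses only once. The rest of the path may wind around such a rectangle, but it only sees the product of the charges inside. If the crossing occupies a small part of the rectangle, its holonomy is nearly independent of this product. Each crossing then contracts $\Phi$ by a fixed factor.

\section{Changes of basis}\label{sec:inv}

All the paths we consider have a range of zero area. We use the following invariance, proved in \cite[Section 3]{S}. It comes from the action of the braid group, which also underlies the construction of Markovian holonomy fields \cite{Levy,Gabriel}.

\begin{lemma}\label{le:inv}
Fix a locally finite set of punctures. If the charges are independent and each has a conjugation-invariant law, the law of $\omega$ does not depend on the proper basis.
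\end{lemma}

We may therefore move the base point along a path. Taking straight stems, we also see that the law of the holonomies of loops contained in a convex set is unchanged when the punctures outside this set are erased. We can thus work with finite clouds.

A convenient basis is given by \emph{cuts}, that is, disjoint half-lines issued from the punctures. To a path with endpoints off the cuts, associate the ordered product of the $g_x^{\pm1}$ over its crossings, with the sign $+$ for a counterclockwise crossing. This extends to continuous paths by homotopy, and it is multiplicative under concatenation. On loops, it is the morphism $\omega$ for a proper basis whose stems avoid the cuts.

Let $\rho$ be irreducible of dimension $d$, let $\chi=\frac1d\operatorname{Tr}\rho$, and let $|A|^2=\frac1d\operatorname{Tr}A^*A$, so that $\|A\|\le\sqrt d\,|A|$. For a loop $\ell$, set $\phi(\ell)=\E\chi(\omega(\ell))$. The law of $\omega$ is invariant under global conjugation, so $\E\rho(\omega(\ell))=\phi(\ell)I$ by Schur's lemma. Define the standard deviation $\sd(\ell)$ by
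\[
\sd(\ell)^2=1-|\phi(\ell)|^2=\E|\rho(\omega(\ell))-\phi(\ell)I|^2=\min_{\lambda\in\mathbb C}\E|\rho(\omega(\ell))-\lambda I|^2 .
\]
It is unchanged when $\ell$ is conjugated by a path, and the last expression gives $\sd(\ell\ell')\le\sd(\ell)+\sd(\ell')$. In a suitable basis, the holonomy of a positively oriented triangle of area $A$ is the product of the charges inside. Hence $\phi=\exp(-A\int(1-\chi)\dd\Lambda)$ and
\begin{equation}\label{eq:triangle}
\sd(\text{triangle})^2\le2AM .
\end{equation}
These properties of $\sd$ also hold for the cloud restricted to a half-plane.

\begin{lemma}\label{le:decouple}
Let $Q$ be an open rectangle with lower left corner $o$, divided into $L$ equal horizontal slices, and let $Q_1$ be the lowest one. Let $\gamma$ be a loop based at $o$ and contained in $\overline{Q_1}$. Let $\mathcal F$ be generated by the holonomies of finitely many loops based at $o$ which avoid $Q$. Then
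\[
\E\big|\E[\rho(\omega(\gamma))\mid\mathcal F]-\phi(\gamma)I\big|^2\le1/L .
\]
\end{lemma}

\begin{proof}
Choose the stems inside $Q_1$ for the punctures of $Q_1$, and outside $Q$ for the punctures outside $Q$. The other stems run closely along the left side of $Q_1$ and then stay in $Q\setminus Q_1$. The pair $(v_1,g_1)=(\omega(\gamma),\omega(\partial Q_1))$ is a function of the cloud in $Q_1$. We have $\omega(\partial Q)=g_1g'$, where $g'$ is the product of the charges in $Q\setminus Q_1$, in an order fixed by their positions. A loop which avoids $Q$ is a word in $\partial Q$ and the outer lassos, and this word depends only on the outer punctures. The outer cloud being independent of the inner one, it suffices to prove the bound with $\mathcal F$ replaced by $\sigma(g_1g')$.

Let $(v_j,g_j)_{j\le L}$ be i.i.d. Since $g'$ has the law of $g_2\cdots g_L$, we may replace $g_1g'$ by $g=g_1\cdots g_L$. Set $h_j=g_1\cdots g_{j-1}$ and $v_j'=h_jv_jh_j^{-1}$. The law of $(v_j,g_j)$ is invariant under simultaneous conjugation, so the $v'_j$ are i.i.d. For the same reason, the identity
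\[
g=(h_jg_jh_j^{-1})\,h_jg_{j+1}\cdots g_L
\]
shows that $(v'_j,g)$ has the law of $(v_1,g)$. Therefore $\E[\rho(v_1)\mid g]=\E[\frac1L\sum_j\rho(v_j')\mid g]$. The average on the right has mean $\phi(\gamma)I$ and variance at most $1/L$.
\end{proof}

\section{The commutative problem}

Let $\theta_\ell$ be the winding function of a loop $\ell$, and set
\[
f_\alpha(\ell)=\int_{\R^2}(1-e^{\ii\alpha\theta_\ell(z)})\dd z,\qquad\text{so that}\qquad 2\Re f_\alpha(\ell)=\|1-e^{\ii\alpha\theta_\ell}\|_{L^2}^2 .
\]
We write $\bar X^{s,t}$ for $X_{[s,t]}$ closed by its chord, $\theta_{s,t}$ for its winding function and $\Delta_{s,t}$ for its diameter. A \emph{closed arc over $[s,t]$} is a loop $\ell=\sigma\cdot X_{[s,t]}\cdot\sigma'$, where $\sigma$ and $\sigma'$ are polygonal with at most three segments in all. The function $\theta_\ell-\theta_{s,t}$ is then bounded and compactly supported. We denote by $\A(\ell)$ the algebraic area of $\ell$, defined as a stochastic integral. The increments of $H$ are the holonomies of the closed arcs
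\begin{equation}\label{eq:loops}
\ell_i=[0,X_{t_{i-1}}]\cdot X_{[t_{i-1},t_i]}\cdot[X_{t_i},0],\qquad\text{for which}\quad \A(\ell_i)=\A_{t_i}-\A_{t_{i-1}}.
\end{equation}

We need two known results. By \cite[Lemme 5]{Werner}, there is $\varphi\in L^1\cap L^2(\R^2)$ such that $\PP(\theta_{0,1}(z)=n)\le\varphi(z)n^{-2}$ for all $|n|$ larger than a constant. Since $\theta_{0,1}(z)=0$ for $|z|>\sup_{[0,1]}|X|$, it follows that
\begin{equation}\label{eq:werner}
z\mapsto\EE|\theta_{0,1}(z)|^q\quad\text{belongs to }L^1\cap L^2(\R^2)\text{ for }0<q<1.
\end{equation}
By \cite[Section 1.2 and Theorem 6.2]{LAWA}, the area $D_n$ of $\{\theta_{0,1}\ge n\}$ satisfies, for all $m<\infty$,
\begin{equation}\label{eq:lawa}
\EE D_n=\frac1{2\pi n}+O(n^{-2}),\qquad \Big\|nD_n-\frac1{2\pi}\Big\|_{L^m(\PP)}=O(n^{-1/3}).
\end{equation}

The next proof uses the dyadic splitting familiar from Varadhan's renormalisation \cite{LeGall}. Related splittings are applied to windings in \cite{LAWA,Green}.

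\begin{lemma}\label{le:abel}
Fix $s<t$. Almost surely, for every closed arc $\ell$ over $[s,t]$ and every $p<2$,
\[
f_\alpha(\ell)=\frac{t-s}2|\alpha|-\ii\alpha\A(\ell)+O(|\alpha|^p),\qquad|\alpha|\le\pi .
\]
\end{lemma}

\begin{proof}
Take $\alpha>0$ and $q\in(0,1)$ with $2q>p$. We use repeatedly the bound $|1-e^{\ii x}|\le2|x|^q$ and the identity $1-ab=(1-a)+(1-b)-(1-a)(1-b)$. With \eqref{eq:werner}, they show that changing the polygonal part of $\ell$ changes $f_\alpha+\ii\alpha\A$ by $O(\alpha^{2q})$. By scaling, we may thus assume $\ell=\bar X^{0,1}$.

For a dyadic interval $J$, let $\tilde f_\alpha(J)=f_\alpha(\bar X^J)+\ii\alpha\A(\bar X^J)$. If $J'$ and $J''$ are its halves, $\theta_J-\theta_{J'}-\theta_{J''}$ is the winding function of a triangle $\mathcal T$, and the areas add in the same way. Hence $|\tilde f_\alpha(J)-\tilde f_\alpha(J')-\tilde f_\alpha(J'')|\le C\alpha^{2q}\Gamma_J$, with
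\[
\Gamma_J=\int_{\R^2}\big(|\theta_{J'}|^q|\theta_{J''}|^q+|\theta_{J'}|^q+|\theta_{J''}|^q+\mathbf 1_{\mathcal T}\big)\dd z .
\]
Seen from their common endpoint, the two halves are independent Brownian motions. So $\EE\Gamma_J=C|J|$, by \eqref{eq:werner} and scaling.

We stop the splitting at length $2^{-n}$. At this level, $\sum_J\A(\bar X^J)$ has $L^2$ norm $C2^{-n/2}$. Moreover $\sum_Jf_\alpha(\bar X^J)=\sum_{m\ne0}(1-e^{\ii\alpha m})a_m$, where $a_m$ is the sum of the areas of the sets $\{\theta_J=m\}$. By scaling and independence, $\EE a_m$ does not depend on $n$, and $\operatorname{Var}a_m\le C2^{-n}$. Also $\sum_{|m|>m_0}\EE a_m\le C/m_0$. Taking $m_0=2^{n/4}$ gives $\EE\sum_{m\neq0}|a_m-\EE a_m|\le C2^{-n/4}$. Altogether,
\[
\EE\sup_{0<\alpha\le2^{-j}}\big|\tilde f_\alpha([0,1])-\EE f_\alpha(\ell)\big|\le C(n2^{-2qj}+2^{-n/4}).
\]
We take $n=8j$. By the Borel--Cantelli lemma, the supremum is almost surely $O(2^{-pj})$.

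Finally, symmetry and summation by parts give
\[
\EE f_\alpha(\ell)=4\sin(\alpha/2)\sum_{m\ge1}\EE[D_m]\sin\big(\alpha(m-\tfrac12)\big).
\]
Since $\sum_{m\geq1}\sin(\alpha(m-\frac12))/(m-\frac12)=\pi/2$, this is $\alpha/2+O(\alpha^2\log(4/\alpha))$ by \eqref{eq:lawa}.
\end{proof}

\begin{lemma}\label{le:holder}
Almost surely, for every $T$ there is $C$ such that
\begin{equation}\label{eq:holder}
\Re f_\alpha(\bar X^{s,t})\le C|\alpha|\Delta_{s,t}^{2/3}\qquad(0\le s<t\le T,\ |\alpha|\le\pi).
\end{equation}
Moreover, almost surely, for all $s<t$ and all closed arcs $\ell$ over $[s,t]$,
\begin{equation}\label{eq:allarcs}
\Re f_\alpha(\ell)/|\alpha|\underset{\alpha\to0}\longrightarrow(t-s)/2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta_{s,t}=\sup_{0<\alpha\le\pi}\alpha^{-1/2}\|1-e^{\ii\alpha\theta_{s,t}}\|_{L^2}$. Integrating $\min(4,\alpha^2\theta^2)$ over its level sets gives $\Theta_{0,1}^2\le C\sup_nn|\{|\theta_{0,1}|\ge n\}|$. Up to a factor $2$, the supremum can be restricted to powers of $2$, so it has all moments by \eqref{eq:lawa}. By scaling and the Borel--Cantelli lemma, almost surely $\Theta_J\le C|J|^{1/3}$ for all dyadic intervals $J\subset[0,T]$. We also have
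\[
\Theta_{s,t}\le\Theta_{s,u}+\Theta_{u,t}+\sqrt\pi\,\Delta_{s,t}\quad(s<u<t),\qquad \Delta_{s,t}\le C(t-s)^{1/3}.
\]
An interval with dyadic endpoints is a union of dyadic intervals whose lengths first increase and then decrease geometrically. Gluing them from the two ends gives $\Theta_{s,t}\le C(t-s)^{1/3}$. Fatou's lemma extends this to all $s<t$. An interval of length $h$ has an image of diameter less than $h$ with probability at most $Ce^{-c/h}$. Applied to dyadic intervals, this shows that almost surely $t-s\le C\Delta_{s,t}$ on $[0,T]$, and \eqref{eq:holder} follows.

For $\bar X^{s',t'}$ with $s',t'$ rational, \eqref{eq:allarcs} follows from Lemma \ref{le:abel}. In general, take rationals $s<s'<t'<t$. The norms $\|1-e^{\ii\alpha\theta}\|_{L^2}$ for $\theta_\ell$ and for $\theta_{s',t'}$ differ by at most $|\alpha|^{1/2}(\Theta_{s,s'}+\Theta_{t',t})+O(|\alpha|)$. Let $\alpha\to0$, then $s'\to s$ and $t'\to t$.
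\end{proof}

\section{Passages of the Brownian path around a point}\label{sec:steps}

Fix $T,R\ge1$, and let $z$ be off the path. Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which the argument of $X-z$ has changed by $\pm\pi/4$. The paths $X_{[\tau_j,\tau_{j+1}]}$ are called \emph{steps}. They play the role of the half-turns of \cite{S}. Each lies in a sector with apex $z$ and opening $\pi/2$. Let $n(z)=\#\{j\ge0:\tau_j\le T\}$.

Let $r=2^{-b}$ with $b\ge1$ an integer, and assume $|z|>2r$. The successive \emph{visits} are the time intervals which start when $|X-z|$ reaches $r$ and end when it next reaches $2r$. Let $V$ be the number of visits started before $T$, and $O_v$ the oscillation of the argument during the $v$-th visit. Let $W\ge1$ be the number of $\tau_j\le T$ with $|X_{\tau_j}-z|\ge r$. For $\delta>0$, set $\zeta_v=\min(1,\delta(1+O_v))$ and
\[
S_{\delta,b}(z)=\delta^2W^2+\delta W\sum_{v\le V}\zeta_v+\sum_{v<v'\le V}\zeta_v\zeta_{v'} .
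\]
The important feature of this sum is that it contains no term $\zeta_v^2$.

\begin{lemma}\label{le:steps}
Almost surely, $\int_{|z|\le R}n(z)^{1/3}\dd z<\infty$, and there is $C$ such that
\[
\int_{2r<|z|\le R}\min(1,S_{\delta,b}(z))\dd z\le C\delta^2b^{13}\qquad\text{whenever }r=2^{-b}\le\delta .
\]
\end{lemma}

\begin{proof}
As $R$ can be increased, it is enough to work on the event $\Omega_R=\{\sup_{[0,T]}|X|\le R\}$. By the skew-product representation, $\log(X-z)$ is a time change of $\beta+\ii\beta'$, where $\beta$ and $\beta'$ are independent real Brownian motions. On $\Omega_R$, the clock at time $T$ is less than the hitting time $\mathsf T$ of $\log(3R)$ by $\beta$. The clock values $u_j$ at the times $\tau_j$ form a renewal process determined by $\beta'$. Given $\beta$, the mean number of $u_j\le\mathsf T$ is at most $C(1+\mathsf T)$. By Jensen's inequality,
\[
\EE[n(z)^{1/3};\Omega_R]\le C\,\EE(1+\mathsf T)^{1/3}\le C\big(1+\log^{2/3}(3R/|z|)\big),
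\]
which is integrable in $z$.

The sequence $(\beta_{u_j})$ is a centred random walk with finite, positive variance. From any position above $\log r$, it exceeds $\log(3R)$ within $b^2$ steps with probability at least $c>0$. Hence $\PP(W>b^4,\Omega_R)\le Ce^{-cb^2}$. After each visit, $|X-z|$ reaches $3R$ before $r$ with probability at least $c/b$. Hence $\PP(V>b^4,\Omega_R)\le Ce^{-cb^3}$.

The $O_v$, $v\geq 1$, are i.i.d. Each is distributed as the oscillation of $\beta'$ until $\beta$ has increased by $\log2$, so $\PP(O_v>x)\le C/x$. For $r\le\delta\le1/2$, this gives $\EE\zeta_v\le C\delta b$. Replacing $V$ and $W$ by $b^4$, we obtain
\[
\EE[\min(1,S_{\delta,b}(z));\Omega_R]\le C\delta^2b^{10}+Ce^{-cb^2}\le C\delta^2b^{10}.
\]
We integrate in $z$, divide by $\delta^2b^{13}$, and sum over $\delta=2^{-a}$ with $1\le a\le b$. The sum has a finite expectation, which proves the bound for these $\delta$. It extends to $\delta\le1/2$ by monotonicity, and it is trivial for $\delta>1/2$.
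\end{proof}

\section{Sweeping the plane}\label{sec:sweep}

Let $\ell_1,\dots,\ell_k$ be closed arcs in $B(0,R)$ with a common base point, over subintervals of $[0,T]$ with disjoint interiors. Let $\chi_i$ be the normalised character of $\rho_i$, and set
\[
\Phi=\E\bigotimes_i\rho_i(\omega(\ell_i)),\qquad
\psi(z,g)=\sum_i\big(1-\chi_i(g^{\theta_{\ell_i}(z)})\big),
\]
\begin{equation}\label{eq:Psi}
\Psi=\iint\psi(z,g)\dd z\,\Lambda(\mathrm dg)=\sum_i\frac1{d_i}\sum_j\int f_{\alpha_{ij}(g)}(\ell_i)\,\Lambda(\mathrm dg).
\end{equation}

\begin{proposition}\label{prop:sweep}
Almost surely, for all $T,R$ and $p\in(1,2)$, there is $C$ such that, for all such closed arcs and all $\Lambda$,
\begin{equation}\label{eq:a}
\|\Phi-e^{-\Psi}I\|\le C\log^{13}(2+M)M_p .
\end{equation}
If $k=1$ and $M\le1$, then also
\begin{align}
|\phi(\ell_1)-e^{-\Psi}|&\le CM^{19/18},\label{eq:b}\\
\sd(\bar X^{s,t})&\le C\Delta_{s,t}^{1/3}\qquad(0\le s<t\le T).\label{eq:c}
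\end{align}
\end{proposition}

\begin{proof}
Fix a path for which Lemmas \ref{le:holder} and \ref{le:steps} hold for all integers $T,R$. We may assume $X_{[0,T]}\subset B(0,R)$. For $a\in(-\infty,\infty]$, let $\sd_{i,a}$ be the standard deviation associated with $\rho_i$ and with the cloud restricted to $\{x^1<a\}$. Set
\[
N=\sup\big\{\sd_{i,a}(\bar X^{s,t})\,\Delta_{s,t}^{-1/3}:\ i\le k,\ a\le\infty,\ 0\le s<t\le T\big\}.
\]
A loop whose convex hull contains no puncture has trivial holonomy. So $\sd_{i,a}(\bar X^{s,t})^2\le4\Lambda(G)\Delta_{s,t}^2$, and $N$ is finite. The constants below depend neither on $\Lambda$ nor on $N$.

\medskip
\emph{Step 1: a linear equation.}
Let $\mathcal C$ be the convex hull of the loops, and $\xi_a$ the cloud restricted to $\mathcal C\cap\{x^1<a\}$. Let $F(\xi)=\bigotimes_i\rho_i(\omega(\ell_i))$, computed for the configuration $\xi$ with upward vertical cuts, and let $\Phi_a=\E F(\xi_a)$. Adding the punctures from left to right writes $F(\xi_a)-I$ as a telescoping sum. The Mecke formula \cite[Theorem 4.1]{LP} then gives
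\begin{equation}\label{eq:mecke}
\Phi_a=I+\int_{\mathcal C\cap\{z^1<a\}}\int_G\E\big[F(\xi_{z^1}\cup\{(z,g)\})-F(\xi_{z^1})\big]\Lambda(\mathrm dg)\dd z .
\end{equation}
We may average the integrand over the conjugacy class of $g$, an operation denoted by $\langle\cdot\rangle$. By Lemma \ref{le:inv}, we may then replace the cut of $z$ by the \emph{horizontal} half-line going to the right.

Divide each loop into pieces, by cutting its Brownian part at its endpoints and at the times $\tau_j$, and each of its segments in two. We get at most $Cn(z)$ pieces, each contained in a sector with apex $z$ and opening $\pi/2$. For almost every $z$, no division point lies on the horizontal cut. A piece which meets this cut is contained in $\{x^1\ge z^1\}$, so it meets no other cut.

It follows that the $j$-th piece of a loop contributes $g^{m_j}h_j$. Here $h_j$ is its contribution before $z$ is added, and $m_j\in\{-1,0,1\}$ is its algebraic number of crossings of the horizontal cut. With $c_j=h_1\cdots h_{j-1}$, adding $z$ multiplies the holonomy of the loop on the left by $\prod_jc_jg^{m_j}c_j^{-1}$. The $m_j$ do not depend on the cloud, and their sum is the winding number around $z$.

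Let $J$ be the tensor product of the images of these $k$ multipliers by the $\rho_i$, and set
\[
\mathcal R(z,g)=\langle J\rangle-(1-\psi(z,g))I .
\]
The integrand of \eqref{eq:mecke} becomes $-\psi(z,g)\Phi_{z^1}+\E[\mathcal R(z,g)F(\xi_{z^1})]$. Let $\Psi_a$ be the integral \eqref{eq:Psi} restricted to $z^1<a$. Since $F$ is unitary and $\Re\psi\ge0$, variation of constants gives
\begin{equation}\label{eq:duhamel}
\sup_a\|\Phi_a-e^{-\Psi_a}I\|\le\int_Ge(g)\,\Lambda(\mathrm dg),\qquad e(g)=\int_{\mathcal C}\E\|\mathcal R(z,g)\|\dd z .
\end{equation}
Note that $\|\mathcal R\|\le2k+2$.

\medskip
\emph{Step 2: merging conjugators.}
Call a piece \emph{active} if $m_j\ne0$. Let $j<j'$ be active pieces of the same loop $\ell_i$. Their starting points lie in $\{x^1\ge z^1\}$, so the chord between these points meets no vertical cut. Thus $c_j^{-1}c_{j'}$ is the holonomy, for $\xi_{z^1}$, of the loop $\ell_{jj'}$ formed by the part of $\ell_i$ between these points and the chord. For unitary $A,U$ and any scalar $\lambda$, we have $\|UAU^{-1}-A\|\le2\|U-\lambda I\|$. Replacing $c_{j'}$ by $c_j$ therefore changes $\langle J\rangle$, in expected norm, by at most
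\begin{equation}\label{eq:merge}
2\sqrt{d_i}\;\sd_{i,z^1}(\ell_{jj'}).
\end{equation}

Let $\delta=\delta(g)$, which we may assume positive, and let $r=2^{-b}\le\delta$. We discard the points $z$ within distance $2r$ of $0$ or of an endpoint of one of the Brownian parts. They contribute $O(\delta^2)$ to $e(g)$. For the other $z$, no visit is shared between two loops.

Group into one \emph{block} the steps which start during a given visit, and let every other piece be a block by itself. In each block, replace the conjugators of all the active pieces by that of the first one, and call $J'$ the result. The loops $\ell_{jj'}$ involved are of the form $\bar X^{s,t}$ with $\Delta_{s,t}\le4r$. By \eqref{eq:merge},
\begin{equation}\label{eq:JJ}
\E\|\langle J\rangle-\langle J'\rangle\|\le Cn(z)Nr^{1/3}.
\end{equation}

\medskip
\emph{Step 3: cancellation at first order.}
We have $J'=\prod_B(I+A_B)$, with one unitary factor for each block. If $B$ belongs to $\ell_i$ and $m_B=\sum_{j\in B}m_j$, this factor is a conjugate of $\rho_i(g^{m_B})$ acting on the $i$-th space, and the conjugator does not depend on $g$. Hence
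\[
\|A_B\|\le x_B:=\min(2,\delta|m_B|),\qquad\langle A_B\rangle=(\chi_i(g^{m_B})-1)I,
\]
the equality being Schur's lemma. Telescoping twice and using unitarity,
\[
\Big\|\prod_B(I+A_B)-I-\sum_BA_B\Big\|\le\sum_{B<B'}x_Bx_{B'} .
\]
The same inequality applies to the product of the $\rho_i(g^{m_B})$ over the blocks of $\ell_i$, which equals $\rho_i(g^{\theta_{\ell_i}(z)})$. Taking its normalised trace and summing over $i$, we find that $\sum_B\langle A_B\rangle$ is within $\sum_{B<B'}x_Bx_{B'}$ of $-\psi(z,g)I$.

The block of the $v$-th visit has $|m_B|\le2+O_v$, so $x_B\le2\zeta_v$. There are at most $CW$ other blocks, and they have $x_B\le\delta$. Therefore
\[
\|\langle J'\rangle-(1-\psi(z,g))I\|\le2\sum_{B<B'}x_Bx_{B'}\le CS_{\delta,b}(z).
\]
We combine this with \eqref{eq:JJ}, the boundedness of $\mathcal R$, the inequality $\min(1,x)\le x^{1/3}$ and Lemma \ref{le:steps}. This gives $e(g)\le C\delta^2b^{13}+CN^{1/3}r^{1/9}$. Choosing for $r$ the largest power of $2$ not exceeding $(\delta/4)^{18}(1+N)^{-3}$, we obtain, for each $p\in(1,2)$,
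\begin{equation}\label{eq:e}
e(g)\le C\log^{13}(2+N)\,\delta(g)^p .
\end{equation}

\medskip
\emph{Step 4: the bootstrap.}
Apply the above to the single loop $\bar X^{s,t}$ and the representation $\rho_i$. Its hull has area at most $\Delta_{s,t}^2$. With $p=3/2$, we get
\[
e(g)\le C\min\big(\Delta_{s,t}^2,(1+N)\delta(g)^{3/2}\big)\le C\Delta_{s,t}^{2/3}(1+N)^{2/3}\delta(g).
\]
By \eqref{eq:holder}, $0\le\Re\Psi_a\le\Re\Psi\le CM\Delta_{s,t}^{2/3}$. Since $\sd^2\le2(1-|\phi|)$, \eqref{eq:duhamel} yields
\[
\sd_{i,a}(\bar X^{s,t})^2\le2\Re\Psi_a+2\int e\dd\Lambda\le CM(1+N)^{2/3}\Delta_{s,t}^{2/3}.
\]
Thus $N^2\le CM(1+N)^{2/3}$. As $N$ is finite, $N\le C\max(M^{1/2},M^{3/4})$. This proves \eqref{eq:c}, and \eqref{eq:a} follows from \eqref{eq:duhamel} and \eqref{eq:e}.

Finally, let $k=1$ and $M\le1$. Replace \emph{all} the active conjugators by the first one. Then $J$ becomes a conjugate of $\rho_1(g^{\theta_{\ell_1}(z)})$, whose average is exactly $(1-\psi)I$. Each $\ell_{jj'}$ is a product of conjugates of boundedly many triangles and of at most one loop $\bar X^{s,t}$. By \eqref{eq:triangle} and the bound on $N$, its standard deviation is at most $CM^{1/2}$. Hence $\E\|\mathcal R\|\le C\min(1,n(z)M^{1/2})$, and $e(g)\le CM^{1/6}$. Together with \eqref{eq:e},
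\[
e(g)\le C\min(M^{1/6},\delta(g)^{3/2})\le CM^{1/18}\delta(g),
\]
which gives \eqref{eq:b}.
\end{proof}

\section{The case of a large total charge}\label{sec:dense}

We prove Theorem \ref{th:gen}(ii). The quantity $M$ is at most the sum of the corresponding quantities for the single representations $\rho_i$. We may therefore fix $i$, and let $M$, $\phi$, $\sd$ and $d$ refer to $\rho=\rho_i$ alone. Some events below involve all $\Lambda$ in a given set. They are measurable, because $\phi$ is weakly continuous in $\Lambda$.

\subsection{One crossing}
Let $B$ be a planar Brownian motion from $0$. Let $T_a$ be the hitting time of $a$ by $B^1$, and $\lambda$ the last zero of $B^1$ before $T_1$. The path $(B_{\lambda+u}-B_\lambda)_{u\le T_1-\lambda}$ is independent of $B_{[0,\lambda]}$. For the first coordinate this is Williams' decomposition \cite[Chapter VII, \S4]{RY}, and the second coordinate is an independent Brownian motion.

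Consider the event, of positive probability, that $|B^2-B^2_\lambda|\le1$ on $[\lambda,T_1]$. On this event, set $Q_1=B_\lambda+(0,1)\times(-2,2)$. Let $\gamma$ be the loop obtained by closing $B_{[\lambda,T_1]}$ along the right, bottom and left sides of $Q_1$, based at the lower left corner.

This is a closed arc, and $\theta_\gamma=-1$ on a unit square, so $\Re f_\alpha(\gamma)\ge1-\cos\alpha$. With \eqref{eq:allarcs}, this shows that $\Re f_\alpha(\gamma)/|\alpha|$ is bounded below for $0<|\alpha|\le\pi$. By \eqref{eq:Psi} and \eqref{eq:b}, there are random constants $c',C\in(0,\infty)$ such that
\[
|\phi(\gamma)|\le e^{-c'M}+CM^{19/18}\qquad\text{whenever }M\le1 .
\]
We can thus fix \emph{deterministic} $c,\eta\in(0,1/4)$ for which the following event has positive probability:
\begin{enumerate}
\item[(E1)] $|B^2-B^2_\lambda|\le1$ on $[\lambda,T_1]$, and $|\phi(\gamma)|\le1-c$ for all $\Lambda$ with $\eta\le M\le4\eta$.
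\end{enumerate}

Now let $\sigma\in(0,1)$ and an integer $L\ge2$ be arbitrary. Call a path \emph{small} if its diameter is at most $\sigma$ and, once closed by its chord, it has $\sd\le\sigma$ for all $\Lambda$ with $M\le1$. By \eqref{eq:c}, there is $h>0$ such that
\begin{equation}\label{eq:small}
\PP\big(B_{[0,u]}\text{ is small for all }u\le h,\ B^1_h>0\big)\ge1/4 .
\end{equation}
Let $Q=B_\lambda+(0,1)\times(-2,4L-2)$. For large $a$, let $E(a)$ be the intersection of (E1) with the following events:
\begin{enumerate}
\item[(E2)] $B_{[0,\lambda]}$ is small;
\item[(E3)] $B_{[T_1,T_1+h]}$ is small and $B^1_{T_1+h}>1$;
\item[(E4)] $B$ avoids $\overline Q$ during $[T_1+h,T_a]$.
\end{enumerate}

\begin{lemma}\label{le:pattern}
There is $c_1=c_1(\sigma,L)>0$ such that $\PP(E(a))\ge c_1/\log a$ for all large $a$.
\end{lemma}

\begin{proof}
On the event in \eqref{eq:small}, with positive probability $B^1$ reaches $1$ before $0$ after time $h$, and then $\lambda\le h$. So (E2) has positive probability. It is independent of (E1). The event (E3) is independent of both, and has probability at least $1/4$. On these events, $\overline Q\subset B(0,5L)$.

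After time $T_1+h$, $B^1$ reaches $10L$ before $1$ with a positive probability which does not depend on $a$. From there, $B$ reaches $\{|x|\ge a/2\}$ before $\overline{B(0,5L)}$ with probability at least $\log2/\log a$. It then reaches $\{x^1=a\}$ before $B(0,a/4)$ with a probability bounded below, by scaling.
\end{proof}

\subsection{Many crossings at every scale}
Write $[s,t]=[t_{i-1},t_i]$, and let $T_a$ now denote the hitting times of $X^1_{s+\cdot}-X^1_s$. For a large integer $n$, set $r=2^{-n}$ and $w=n^{-5}$. For $1\le j\le n^2$, the \emph{$j$-th trial} is the part of $X$ between $s+T_{jw}$ and $s+T_{(j+1)w}$. It is \emph{successful} if it satisfies $E(w/r)$ once translated to the origin and rescaled by $1/r$ in space and $1/r^2$ in time.

Scaling back, a successful trial provides a rectangle $Q$, a crossing of its lowest slice, and two \emph{connectors}, namely the paths in (E2) and (E3). The rectangle lies in the strip $jw<x^1-X^1_s<jw+r$. We say that it is \emph{isolated} if the loops \eqref{eq:loops} avoid it, except for the crossing and the two connectors.

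\begin{lemma}\label{le:isolated}
Fix $m$, $\sigma$ and $L$. Almost surely, for all large $n$, the trials end before time $t$ and provide at least $m$ isolated rectangles.
\end{lemma}

\begin{proof}
We exclude several events whose probabilities are summable in $n$. The trials are independent, and each succeeds with probability at least $c_1/n$ by Lemma \ref{le:pattern}. Outside an event of probability $O(n^{-3})$, at least $m+2$ of them succeed, they all end before $(s+t)/2$, and $|X|\le n$ on $[0,t_k]$. Consider the first $m+2$ rectangles. Between time $s$ and the end of its own trial, each is met only by its crossing and connectors.

A Brownian motion started at distance at least $w/2$ from one of them hits it within time $t_k$ with probability at most $q=C(\log n)/n$. Indeed, it is very unlikely to travel a distance $n$ in this time, and the hitting probability before it does so is $O(\log(n/w)/\log(n/r))$.

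The bound $q$ is not summable, but $q^2$ is. Let $Q,Q'$ be two of the rectangles. Let $S<S'$ be the ends of their trials, which are stopping times. Let $U$ be the first hitting time of $\overline Q$ after $S$, and $U'$ that of $\overline{Q'}$ after $S'$. Each is at most $t_k$ with probability at most $q$. At time $\max(U,S')$ the path is at distance at least $w/2$ from $Q'$, so $\PP(U<U'\le t_k)\le q^2$. At time $U'$ it is at distance at least $w/2$ from $Q$, so $\PP(U'<U\le t_k)\le q^2$. Outside an event of probability $O(q^2)$, at most one rectangle is therefore hit after its trial.

The reversed path $X_{s-\cdot}-X_s$ is a Brownian motion independent of the trials. By the same argument, outside an event of probability $O(q^2)$, $X_{[0,s]}$ hits at most one rectangle.

It remains to consider the segments $[0,X_u]$, for $u\in\{t_1,\dots,t_k\}$. Let $y$ be a corner of one of the rectangles. If the segment meets this rectangle, then $|\det(y,X_u)|\le Cnr$.

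If $s=0$, condition on $X_{[0,t/2]}$. As $|y|\ge w$, the determinant is Gaussian with standard deviation at least $w/C$. The probability is thus $O(nr/w)$.

If $s>0$, then $|y-X_u|\ge w$ outside an event of probability $O(w^2)$. This is automatic for $u=s$; for $u\ne s$, the variable $X_u-X_s$ has a bounded density given the increments on $[s,(s+t)/2]$. Now condition on the increments after time $t_1\le s$. This fixes $y-X_u$, and $\det(y,X_u)=\det(y-X_u,X_u)$ is Gaussian with variance $t_1|y-X_u|^2$. The probability is thus $O(w^2+nr/w)$.

The Borel--Cantelli lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}(ii)]
Fix $m,\sigma,L$ and a path satisfying Lemma \ref{le:isolated}. Given $\Lambda$ with $M$ large, choose $r=2^{-n}$ such that $\eta\le r^2M\le4\eta$, and take $m$ isolated rectangles at this scale. Dilating the plane by $1/r$ replaces $\Lambda$ by $r^2\Lambda$. For our measure $\Lambda$, each closed crossing therefore has $|\phi|\le1-c$, and each closed connector has $\sd\le\sigma$.

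Consider the first rectangle $Q$, and replace one of its connectors by its chord in $\ell_i$. The old holonomy is the new one multiplied by a conjugate of the holonomy of the closed connector. In the representation $\rho$, this factor is within expected distance $\sqrt d\,\sigma$ of a deterministic scalar of modulus at most $1$. So the old value of $\|\Phi\|$ exceeds the new one by at most $\sqrt d\,\sigma$. Do the same for the second connector. Both chords avoid $Q$, so only the crossing now enters $Q$.

Move the base point to the lower left corner of $Q$, along a path which avoids $Q$. Up to homotopy, the $i$-th loop is then $\ell'\gamma\ell''$, where $\gamma$ is the closed crossing and the loops $\ell',\ell''$ avoid $Q$. The other $k-1$ loops also avoid $Q$. Let $\Phi'$ be the Fourier coefficient obtained by deleting $\gamma$, which amounts to replacing the crossing by a detour along $\partial Q$. We condition on the holonomies of all the loops avoiding $Q$ just listed, and apply Lemma \ref{le:decouple}. For the original $\Phi$, this gives
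\[
\|\Phi\|\le(1-c)\|\Phi'\|+\sqrt d\,(2\sigma+L^{-1/2}).
\]
The chords and the detour stay within distance $2r$ of $Q$, so the other rectangles remain isolated. After $m$ iterations,
\[
\|\Phi\|\le(1-c)^m+c^{-1}\sqrt d\,(2\sigma+L^{-1/2}).
\]
This holds for all $\Lambda$ with $M$ large enough. Since $c$ does not depend on $m,\sigma,L$, we conclude by letting $m,L\to\infty$ and $\sigma\to0$ along a sequence.
\end{proof}

\section{End of the proofs, and optimality}\label{sec:end}

\begin{proof}[End of the proof of Theorem \ref{th:gen}]
Apply \eqref{eq:a} to the loops \eqref{eq:loops}. By \eqref{eq:Psi} and Lemma \ref{le:abel}, $-\Psi$ differs from the exponent in $\Phi^*$ by at most $CM_p$. Both have a non-positive real part, so $|e^{-\Psi}-\Phi^*|\le CM_p$. This proves (i).

For the last assertion, we may pass to a subsequence along which $M$ is bounded or tends to infinity. In the first case, $M_p\le u^{p-1}M+\pi^p\Lambda_n(\delta>u)$ for all $u>0$, so $M_p\to0$ and (i) applies. In the second case, $\Phi^*\to0$ by its definition, and $\Phi\to0$ by (ii).
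\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $F$ as a function of the increments. This change of variables preserves the span of the matrix coefficients. By the Peter--Weyl theorem, it suffices to treat the countably many coefficients $\Phi$.

Let $\ii\lambda_{ij}(Z)$ be the eigenvalues of $\mathrm d\rho_i(Z)$. By \eqref{eq:Y} and Schur's lemma, the coefficient of the limiting process is $\Phi^YI$, where $\Phi^Y$ is given by the formula for $\Phi^*$ with $\lambda_{ij}$ and $K\epsilon\mu$ in place of $\alpha_{ij}$ and $\Lambda$. For $g=\exp(\epsilon Z)$, we have $|\alpha_{ij}|\le\min(\pi,\epsilon|\lambda_{ij}|)$, and $\alpha_{ij}=\epsilon\lambda_{ij}$ when $\epsilon|\lambda_{ij}|<\pi$. By dominated convergence, uniformly in $K$,
\[
M=K\epsilon(\kappa+o(1)),\qquad M_p=K\epsilon\,o(1),\qquad|\Phi^*-\Phi^Y|\le K\epsilon\,o(1),
\]
where $\kappa=\int\max_{i,j}|\lambda_{ij}|\dd\mu$. If $\mu$ has a moment of order $p$, the last two $o(1)$ are $O(\epsilon^{p-1})$. Theorem \ref{th:gen}(i) therefore gives the convergence and the rate, uniformly on $K\epsilon\le m$, for each $m$.

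If $\kappa=0$, then $\Phi=\Phi^YI=I$. If $\kappa>0$, then $|\Phi^Y|$ and, by Theorem \ref{th:gen}(ii), $\|\Phi\|$ are uniformly small on $K\epsilon\ge m$, for $m$ large and $\epsilon$ small.
\end{proof}

The first moment of $\mu$ is needed for a Cauchy limit. Suppose that $G$ is connected, $\mathfrak g$ is simple, $\epsilon=1/K$, and $\mu$ is not integrable. For each non-trivial irreducible $\rho$, the map $\mathrm d\rho$ is injective, so $M\to\infty$ by Fatou's lemma. By Theorem \ref{th:gen}(ii), the limit is then the Haar measure on $G^k$.

For the model of \cite{S}, Theorem \ref{th:main} gives the rate $K^{-1+o(1)}$. Our last result shows that this exponent cannot be improved in general, and hence that Theorem \ref{th:gen}(i) fails for $p>2$.

\begin{proposition}
Let $G=U(1)$, with intensity $K$ and equiprobable charges $e^{\pm\ii/K}$, and let $(t_1,t_2)=(\frac12,1)$. Almost surely, $\Phi-\Phi^*$ is not $o(1/K)$ for at least one of the four characters $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$ of $G^2$.
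\end{proposition}

\begin{proof}
Write $\alpha=1/K$ and $\theta_i=\theta_{\ell_i}$. For the character $(a,b)$,
\[
\Phi=\exp\Big(-K\int\big(1-\cos\alpha(a\theta_1+b\theta_2)\big)\dd z\Big),\qquad\Phi^*=e^{-(|a|+|b|)/4}.
\]
Suppose that the four errors are $o(\alpha)$. Adding the logarithms of the first two coefficients and subtracting the mean of the logarithms of the last two, we get
\[
\int(1-\cos\alpha\theta_1)(1-\cos\alpha\theta_2)\dd z=o(\alpha^2).
\]
Average this over $\alpha\in(0,10/n)$. Where $|\theta_1|,|\theta_2|\ge n$, the average of the integrand is at least $1/2$. This follows by expanding it into cosines and using $-1/4\le\sin x/x\le1/|x|$. So the set $\{|\theta_1|,|\theta_2|\ge n\}$ has area $o(n^{-2})$.

By \cite[Theorem 1]{WI}, the area of the set of points around which two independent Brownian paths both wind at least $n$ times, multiplied by $4\pi^2n^2$, converges almost surely to the total mass of their intersection measure. Apply this to the two halves of $X$, both started from $X_{1/2}$. The limit is almost surely positive, and their winding functions agree with $-\theta_1$ and $\theta_2$ up to an error of at most $1$. This is a contradiction.
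\end{proof}

\end{document}
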